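# Two disjoint dijoins by a parity argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a connected, not necessarily spanning, set of arcs of a digraph, and suppose that every dicut contains at least two arcs of $S$. Then $S$ splits into two dijoins. Abdi, Dalirrooyfard and Neuwohner proved this using the total dual integrality of the intersection of two crossing-submodular base systems. They later gave a long graph-theoretic proof for planar digraphs. We give a self-contained proof for all digraphs, about one page long. It uses parity, the submodular inequality for cuts, and the fact that a graph of minimum degree at least two has a cycle. In an independent appendix we give short proofs of the cosigning and circle theorems from the planar paper.

## 1. Introduction

Graphs and digraphs are finite and may have parallel edges. Loops play no role and are ignored.

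A *shore* of a digraph $D=(V,A)$ is a nonempty proper subset of $V$ that no arc enters. The arcs leaving a shore form a *dicut*. A *dijoin* is a set of arcs that meets every dicut. A set of arcs or edges is *connected* if it forms a connected graph when directions and isolated vertices are ignored.

**Theorem 1.** *Let $S$ be a connected set of arcs of a digraph $D$. If every dicut of $D$ contains at least two arcs of $S$, then $S$ can be partitioned into two dijoins of $D$.*

The main theorem of [1] (Theorem 1.4 there) is the case in which $D$ is planar, with $S$ the set of arcs of weight 1. Schrijver's example [9] shows that connectivity cannot be dropped.

As in [2, 5], we work with an orientation version. Two sets $U,W\subseteq V$ *cross* if $U\cap W\ne\emptyset$ and $U\cup W\ne V$. A family of subsets of $V$ is *crossing* if it contains the intersection and the union of any two of its members that cross. In a graph, $d(U)$ is the number of edges with exactly one end in $U$.

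**Theorem 2.** *Let $G=(V,E)$ be a graph whose edge set is connected. Let $\mathcal C$ be a crossing family on $V$ with $d(U)\ge2$ for all $U\in\mathcal C$. Then $G$ has an orientation in which every $U\in\mathcal C$ has an entering edge and a leaving edge.*

### Previous proofs

Chudnovsky, Edwards, Kim, Scott and Seymour [5] conjectured Theorem 1 for spanning $S$. They proved their conjecture when $D$ is planar and when $S$ is a subdivided caterpillar. I know of two proofs that cover the planar non-spanning case, both due to Abdi, Dalirrooyfard and Neuwohner.

* **The planar proof [1].** It applies five reductions and then replaces each vertex not covered by $S$ with an outer-planar gadget. The gadgets come from a circle theorem, proved by a long case analysis. The proof ends by invoking the planar theorem of [5].

* **The polyhedral proof [2].** This proves Theorems 1 and 2 in full, and it is the simplest earlier proof I know. It is short because its central step is a citation of the following theorem [10, Theorem 49.8]. If $f_1,f_2$ are integer-valued crossing-submodular functions on crossing families $\mathcal C_1,\mathcal C_2$, then the system
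$$x(V)=0,\qquad x(U)\le f_i(U)\quad(i=1,2,\ U\in\mathcal C_i)$$
is totally dual integral. The Edmonds–Giles theorem [6] on such systems then turns a fractional solution into an integral one. That solution is routed through $G$ as a flow, and the orientation is read off from the flow.

### What is new

The statements of Theorems 1 and 2 are due to [2]. The contribution here is a proof that needs neither planarity nor polyhedral theory, and that relies on no cited result.

We give the odd-degree vertices signs $\pm1$, one alternating cycle at a time, and never change a sign once it is assigned. Lemma 3 shows that this process cannot get stuck. Lemmas 3 and 4 together replace the base intersection theorem and the theory of total dual integrality. All numbers in the proof are integers, and vertices not covered by $S$ need no reduction. This is a combinatorial proof of the non-planar theorem, of the kind requested in the last section of [1].

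Several ideas are borrowed. The final step, routing a vertex vector through a connected graph and reading off directions, comes from [2], which builds on [3]. Attention to the odd-degree vertices goes back to Nash-Williams [8], and a related matroid on vertices is used for dijoins in [4]. Grouping elements by tight sets is familiar from the faces of base polyhedra [7], and alternating along a cycle is a standard rounding device. The statement of Lemma 4 can also be deduced from the polyhedral theory; the point is its direct proof.

## 2. Signing an even set

Fix a crossing family $\mathcal C$ on $V$, and let $T\subseteq V$ have even size. A *budget for $T$* is a function $s:\mathcal C\to\mathbb Z_{\ge0}$ such that

* $s(U)\equiv|U\cap T|\pmod 2$ for all $U\in\mathcal C$, and
* $s(U\cap W)+s(U\cup W)\le s(U)+s(W)$ whenever $U,W\in\mathcal C$ cross.

A set $U$ *splits* a set $K$ if $K$ has elements both inside and outside $U$. For a function $b$ on $V$, write $b(U)=\sum_{v\in U}b(v)$.

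**Lemma 3.** *If $s$ is a budget for $T$, then $T$ has a partition into blocks of even size such that each $U\in\mathcal C$ splits at most $s(U)$ blocks.*

*Proof.* Call $X\in\mathcal C$ *tight* if $s(X)=0$. If two tight sets cross, their intersection is tight. Put two elements of $T$ in the same block when they lie in exactly the same tight sets.

*The blocks have even size.* Call $K\subseteq T$ *good* if $|K|$ is even and $|K\cap Y|$ is even for every tight $Y$. The set $T$ is good. Let $K$ be good and let $X,Y$ be tight. If $X\cap Y$ is empty or tight, then $|K\cap X\cap Y|$ is even. Otherwise $X\cup Y=V$, and
$$|K\cap X\cap Y|=|K\cap X|+|K\cap Y|-|K|$$
is again even. So $K\cap X$ is good, and by subtraction so is $K\setminus X$. The blocks arise by cutting $T$ with the tight sets one after another, so they are good.

*The bound.* Let $k(U)$ be the number of blocks split by $U\in\mathcal C$. We prove $k(U)\le s(U)$ by induction on $k(U)$. A tight set splits no block, so this holds when $k(U)\le1$.

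Suppose $U$ splits two different blocks. Some tight set $X$ contains one of them, $K$, and is disjoint from the other, $L$. Since $K\cap U$ and $L\setminus U$ are nonempty, $U$ and $X$ cross.

Every block lies inside $X$ or outside $X$. The blocks split by $U\cap X$ are exactly those inside $X$ that $U$ splits. The blocks split by $U\cup X$ are exactly those outside $X$ that $U$ splits. Both kinds occur, so induction applies to both sets and gives
$$k(U)=k(U\cap X)+k(U\cup X)\le s(U\cap X)+s(U\cup X)\le s(U)+s(X)=s(U).\qquad\blacksquare$$

**Lemma 4.** *If $s$ is a budget for $T$, then there is a function $b:V\to\{-1,0,1\}$ with support $T$ such that*
$$b(V)=0\qquad\text{and}\qquad|b(U)|\le s(U)\ \text{ for all }U\in\mathcal C.\tag{1}$$

*Proof.* Among the functions $b:V\to\{-1,0,1\}$ that vanish outside $T$ and satisfy (1), choose one with largest support. The zero function is a candidate. Suppose that $R=\{v\in T:b(v)=0\}$ is nonempty.

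Since $b(V)=0$, the size of $R$ is even. Both $s+b$ and $s-b$ are budgets for $R$. Indeed, they are nonnegative by (1), adding $\pm b$ changes the two sides of the submodular inequality equally, and $b(U)\equiv|U\cap T|-|U\cap R|\pmod2$. Lemma 3 gives two partitions of $R$, one for each budget.

Form a bipartite multigraph whose two sides are the blocks of these two partitions. Each $v\in R$ is an edge joining the two blocks that contain it. All degrees are positive and even, so there is a cycle, possibly of length two. Let $c$ be alternately $+1$ and $-1$ on the edges of this even cycle, and $0$ on the rest of $V$.

On any block of either partition, either $c$ vanishes or its nonzero values are one $+1$ and one $-1$. Hence $c(V)=0$. A block contributes $0$ to $c(U)$ if $U$ does not split it, and at most $1$ in absolute value otherwise. Applying this to each partition gives
$$|c(U)|\le\min\{s(U)+b(U),\ s(U)-b(U)\}=s(U)-|b(U)|.$$
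So $b+c$ is a candidate with larger support, a contradiction. $\blacksquare$

## 3. Proofs of the theorems

**Proof of Theorem 2.** Let $T$ be the set of vertices of odd degree. Summing degrees shows that $|T|$ is even and that $d(U)\equiv|U\cap T|\pmod2$. Also, $d(U)+d(W)-d(U\cap W)-d(U\cup W)$ is twice the number of edges between $U\setminus W$ and $W\setminus U$. So $s=d-2$ is a budget for $T$. Let $b$ be given by Lemma 4.

Orient $G$ arbitrarily and put one unit of flow on every edge. Let $a(v)$ be the net outflow at $v$. Then $b-a$ is even at every vertex, sums to zero, and vanishes at isolated vertices.

While $a\ne b$, pick $u$ and $v$ with $a(u)<b(u)$ and $a(v)>b(v)$. Since $E$ is connected, $G$ has a path from $u$ to $v$. Add $2$ to the flow on its forward edges and subtract $2$ on its backward edges. This lowers $\sum_w|a(w)-b(w)|$ by $4$, so eventually $a=b$.

All flow values are still odd. Reverse each edge with negative flow, and negate its value. Now every edge carries at least one unit, and the net flow out of any set $U$ is $b(U)$. If all $d(U)$ edges across some $U\in\mathcal C$ pointed the same way, we would have $|b(U)|\ge d(U)$. This contradicts $|b(U)|\le d(U)-2$. $\blacksquare$

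**Proof of Theorem 1.** The shores of $D$ form a crossing family. Apply Theorem 2 to this family and the graph underlying $(V,S)$. Let $J$ consist of the arcs of $S$ whose direction agrees with the new orientation.

Let $U$ be a shore. In $D$, every arc across $U$ leaves $U$. So an edge oriented out of $U$ gives an arc of the dicut in $J$, and an edge oriented into $U$ gives one in $S\setminus J$. Thus $J$ and $S\setminus J$ are dijoins. $\blacksquare$

This completes the proof of the main theorem.

## Appendix. The other theorems of [1]

Nothing below is needed for Theorem 1. Theorems 1.1–1.3 of [1] are of interest in their own right, and they also have short proofs. Throughout, $F\subseteq2^V\setminus\{\emptyset,V\}$ is a crossing family.

### A. Cosignings

Fix $k\ge1$. A *core* is a nonempty set $U_1\cap\dots\cap U_k$, and a *gap* is a nonempty set $V\setminus(W_1\cup\dots\cup W_k)$. Here all $U_i,W_j$ belong to $F$, and repetitions are allowed.

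A *$k$-cosigning* is a signing of $V$ in which every core has a positive element and every gap has a negative element. For $k=1$ this is a cosigning in the sense of [1], and for $k=2$ it is a $\cap\cup$-closed cosigning. These two cases of the next theorem are Theorems 1.1 and 1.2 of [1]. We keep their uncrossing step, but replace their forcing algorithm by one minimal choice.

**Theorem 5.** *A $k$-cosigning exists if and only if every core contains an element $u$ such that $\{u\}$ is not a gap, and every gap contains an element $v$ such that $\{v\}$ is not a core.*

*Proof.* For necessity, take $u$ positive and $v$ negative.

For sufficiency, the set $\{u:\{u\}\text{ is not a gap}\}$ meets every core. Let $P$ be a minimal subset of it that still meets every core. Make $P$ positive and $V\setminus P$ negative.

Suppose that a gap $O=V\setminus\bigcup_jW_j$ lies in $P$. Choose $v\in O$ such that $\{v\}$ is not a core. By minimality, some core $I=\bigcap_iU_i$ has $I\cap P=\{v\}$. As $I\ne\{v\}$, there is $x\in I\setminus P$. As $v\in P$, we have $O\ne\{v\}$, so there is $y\in O\setminus\{v\}$.

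Now $x\notin O$ and $y\notin I$, so $x\in W_j$ and $y\notin U_i$ for some $i,j$. Both $U_i$ and $W_j$ contain $x$ and miss $y$, so $U_i\cap W_j\in F$. Hence $I\cap W_j$, which contains $x$, is a core. It is disjoint from $P$ because $v\notin W_j$, a contradiction. $\blacksquare$

### B. The circle theorem

**Theorem 6** ([1, Theorem 1.3]). *Let $V$ be placed around a circle, and fix a $2$-cosigning of $F$. Suppose that all members of $F$ are intervals and no two are complementary. Then there is a set of pairwise noncrossing chords, directed from negative to positive vertices, such that every member of $F$ is entered by one of them.*

The proof uses a fan of chords taken from [1]. A minimality assumption makes the other reductions of that paper unnecessary.

*Proof.* A *pair* is $(X,Y)$ with $X\in F$ and $Y\in F\cup\{\emptyset,V\}$. A *witness* for it is a positive vertex in $X\cap Y$ or a negative vertex outside $X\cup Y$.

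For a crossing family, the hypotheses on signs and complements say exactly that **every pair has a witness**. They clearly imply this. Conversely, the pairs $(X,V)$ and $(X,\emptyset)$ show that each member contains a positive vertex and misses a negative one. Complementary sets have no witness. If two members $X,Y$ intersect, then either $X\cap Y\in F$ or $X\cup Y=V$, and in both cases $X\cap Y$ has a positive vertex. Unions are symmetric.

The problem has a *duality*: complement all sets, exchange the signs, and reverse all chords. We will use the following fact, for $F\neq\emptyset$.

> $(*)$ If three sets in $F\cup\{V\}$ have a common vertex but no common positive vertex, then any two of them have union $V$.

Otherwise two of them cross, and their intersection is a member of $F$ that meets the third set in negative vertices only. Dually, if three sets in $F\cup\{\emptyset\}$ miss a common vertex but no common negative vertex, then they are pairwise disjoint.

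**Setting up the induction.** We use induction on $|V|$. Two operations preserve the property of being a crossing family of intervals. One is deleting vertices from $V$ and from all members. The other is discarding all members entered by a given set of chords, since a chord entering $X\cap Y$ or $X\cup Y$ enters $X$ or $Y$.

Chords between adjacent vertices cross nothing. Take all such chords that go from a negative to a positive vertex, and discard the members they enter. We may now assume that $F\ne\emptyset$ and that:

**(a)** If a negative vertex $m$ is adjacent to a positive vertex $p$, then every member containing $p$ contains $m$.

**(b)** Every vertex is the only witness of some pair.

Indeed, a vertex violating (b) can be deleted, and induction finishes the proof.

**Step 1: no member separates two adjacent vertices of opposite signs.** Let $m$ be negative and $p$ positive, and suppose they are adjacent and separated by $X\in F$. By (a), $m\in X$ and $p\notin X$. Let $p$ be the only witness of $(U_1,U_2)$, and let $m$ be the only witness of $(W_1,W_2)$. By (a), $m\in U_1\cap U_2$ and $p\notin W_1\cup W_2$.

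Applying $(*)$ to $X,U_1,U_2$ gives $V\setminus X\subseteq U_1\cap U_2$. Applying its dual to $X,W_1,W_2$ gives $W_1\subseteq V\setminus X$. So $W_1\subseteq(U_1\cap U_2)\setminus\{p\}$ has no positive vertex, a contradiction.

**Step 2: locating a fan.** Fix adjacent vertices $m$ negative and $p$ positive. Suppose that $p$ is the only positive vertex in some $U\in F$, and that $m$ is the only negative vertex outside some $W\in F$. By (a), $m\in U$ and $p\notin W$, so $(U,W)$ has no witness. Hence such $U$ and $W$ do not both exist, and by duality we may assume:

**(c)** Every member misses a negative vertex other than $m$.

In particular $|V|\ge3$. Let $u\ne p$ be the other neighbour of $m$. If $u$ were positive, then by Step 1 it would be a witness whenever $p$ is, contrary to (b). So $u$ is negative. Traverse the circle in the direction $u,m,p$.

Take any pair whose only witness is $m$. Let $q$ be the first vertex after $m$ that lies in one of its two sets. Call that set $W$ and the other $W'$. Let $Z$ be the interval from $m$ up to, but not including, $q$. Both sets avoid $Z$, and $p\in Z$ by (a).

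The vertices of $Z\setminus\{m\}$ are not witnesses, so they are positive. By Step 1, $q$ is positive too. If $u\in W$, then the interval $W$ equals $V\setminus Z$, contrary to (c). Since neither $u$ nor $q$ is a witness, we obtain
$$q\in W\setminus W',\qquad u\in W'\setminus W.\tag{2}$$

**Step 3: removing the fan.** Choose the pair in Step 2 so that $Z$ is as large as possible. Let $E_0$ consist of the chords from $u$ to all vertices of $(Z\setminus\{m\})\cup\{q\}$. By (2) and maximality, every pair whose only witness is $m$ has a set entered by $E_0$.

We claim that any pair $(X,Y)$ with neither set entered by $E_0$ has a witness outside $Z$. Suppose not. The pair has a witness other than $m$, which must be a positive vertex $z\in Z\cap X\cap Y$. The chord $(u,z)$ enters neither set, so $u\in X\cap Y$. Thus $X,Y,W'$ have the common vertex $u$. They have no common positive vertex, because $W'$ avoids $Z$. By $(*)$, $X\cup W'=Y\cup W'=V$. As $q\notin W'$, we get $q\in X\cap Y$, which is a witness outside $Z$. This proves the claim.

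Discard the members entered by $E_0$, delete $Z$, and apply induction. The resulting chords have both ends outside $Z$, so they cross no chord of $E_0$. Together with $E_0$, they enter every member of $F$. $\blacksquare$
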